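\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{SA}{Standing Assumptions}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
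\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The fibres of fat bundles with a continuous symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a compact fat bundle has an infinitesimal symmetry which moves the base, then its fibre is a symmetric space of rank one or a quotient of the three-sphere. In particular, the structure groups of compact fat principal bundles with such a symmetry are exactly $S^1$, $S^3$ and $SO(3)$. No assumption is made on the dimension or the curvature of the base. The proof compares the Hamiltonians of the symmetry with respect to the different minimal coupling forms.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

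A \emph{fat bundle}, in the sense of Weinstein \cite{Weinstein}, is a Riemannian submersion
\begin{equation}\label{eq:bundle}
F\longrightarrow M\longrightarrow B
\end{equation}
such that:
\begin{itemize}
\item the fibres are totally geodesic;
\item every plane spanned by a vertical and a horizontal vector has positive curvature.
\end{itemize}
We take $M$ and $F$ to be closed, connected and of positive dimension. The second condition depends only on the horizontal distribution, and it forces $F$ to be homogeneous. Fat bundles underlie many of the known constructions of positively curved manifolds, and a basic open problem about them is to decide which homogeneous spaces occur as fibres, and in particular which groups occur as structure groups of fat principal bundles. See \cite{Ziller,FloritZiller} for accounts of the subject.

We study this problem for bundles which admit a \emph{symmetry}. By this we mean a vector field on $M$ which projects to a vector field on $B$ that is not identically zero, and whose flow preserves the horizontal distribution and maps fibres isometrically onto fibres. Any Killing field of $M$ which projects to a non-zero field on $B$ is a symmetry. In general, a symmetry is not required to preserve any metric on $B$.

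\begin{MT}
If the fat bundle \eqref{eq:bundle} admits a symmetry, then either $F$ is isometric to a compact symmetric space of rank one, or $F$ is a three-dimensional homogeneous space covered by $S^3$.
\end{MT}

Here the circle counts as a symmetric space of rank one. Both alternatives occur. The Hopf fibrations and the fibrations of the Wallach flag manifolds over projective planes have round spheres as fibres, and B\'erard-Bergery found fat bundles whose fibres are lens spaces \cite{BB}.

B\'erard-Bergery's paper classifies the fat bundles on which a compact group of symmetries acts \emph{transitively}; see also \cite{BSTW}. The Main Theorem replaces the transitive group by one vector field. The closest earlier result of this kind is due to Fine and Panov \cite{FinePanov}, who showed that a closed four-manifold with a circle-invariant fat $SO(3)$-bundle is diffeomorphic to $S^4$ or $\overline{\mathbb{CP}}{}^2$. There the fibre is given and the base is determined. We take from their work the idea of studying a symmetry through the Hamiltonian flow it induces on an associated symplectic manifold. Circle-invariant triples of symplectic forms in dimension four are treated in \cite{FHY}. Other known restrictions concern the characteristic numbers of the bundle \cite{Weinstein,DR,FloritZiller}, or assume further curvature conditions \cite{CG,CGS}.

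For principal bundles, we obtain the exact list:

\begin{corollary}\label{cor:principal}
A non-trivial compact connected Lie group is the structure group of a fat principal connection over a closed manifold, preserved by an invariant vector field which is not everywhere vertical, if and only if it is $S^1$, $S^3$ or $SO(3)$. For a fat connection over a closed manifold with a structure group of rank at least two, the only infinitesimal automorphisms are those induced by the centre of the group.
\end{corollary}

The last section extends to all dimensions the link between circle-invariant fat bundles and symplectic Fano manifolds used in \cite{FinePanov}:

\begin{theorem}\label{thm:fano}
Assume that $\dim F\neq 1,3$, and that the fat bundle \eqref{eq:bundle} has a symmetry which is a Killing field. Then the oriented geodesics of the fibres form a closed symplectic manifold $(X,\omega)$ with $c_1(X)=\kappa[\omega]$ for some $\kappa>0$.
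\end{theorem}

Two questions are not answered here. First, the Main Theorem is false without a symmetry, because all tori occur as fibres (Example \ref{ex:tori}), and we do not determine the fibres in that case. Second, apart from principal bundles, we do not show that every space allowed by the theorem occurs. For instance, we know of no example with fibre $\mathbb{CP}^2$.

\subsection*{Conventions}
Groups act on principal bundles from the right, and $v^{\sharp}$ denotes the vector field generated by $v\in\gg$. The curvature of a connection $\theta$ is
\[
\Omega(U,V)=\dd\theta(U,V)+[\theta(U),\theta(V)],
\]
and $\HH:=\ker\theta$. We fix an invariant inner product on $\gg$, use it to regard roots as elements of $\gg$, and write $\Omega_y:=\la\Omega,y\ra$. A vector $y\in\gg$ is called \emph{fat} if $\Omega_y$ is non-degenerate on $\HH$ at every point. Conjugates and non-zero multiples of fat vectors are fat. Finally, $\ft$ denotes the Lie algebra of a maximal torus, and $\ft_+\subset\ft$ a closed Weyl chamber.

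\section{Preliminaries}

The proofs take place on a principal bundle, with the following data.

\begin{SA}$\phantom{0}$
\begin{itemize}
\item $P\to B$ is a principal bundle over a closed connected manifold, with compact connected structure group $G$ and connection $\theta$;
\item $Z$ is a $G$-invariant vector field on $P$ with $\mathscr{L}_Z\theta=0$, whose projection $\overline{Z}$ to $B$ is not identically zero.
\end{itemize}
\end{SA}

\subsection*{From the submersion to a principal connection}

The description of fatness below is due to Weinstein \cite{Weinstein}; see also \cite[Section 1]{FloritZiller}.

\begin{lemma}\label{lem:principal}
Consider a fat bundle \eqref{eq:bundle} with a symmetry, and let $G$ be the identity component of the isometry group of $F$. Then $F=G/H$ is homogeneous. Over a finite cover of $B$, there are data $(P,\theta,Z)$ satisfying the Standing Assumptions, for which every non-zero vector in $\mm:=\hh^{\perp}$ is fat.
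\end{lemma}
\begin{proof}
Since the fibres are totally geodesic, horizontal transport is by isometries \cite{Hermann}. So the isometries from $F$ to the fibres of $M$ form a principal $\mathrm{Isom}(F)$-bundle $\widehat{P}\to B$ with a connection $\theta$. Let $P$ be a component of $\widehat{P}$. It is a principal $G$-bundle over a finite cover of $B$. The flow of the symmetry acts on $P$ by composition, commutes with $G$ and preserves $\theta$. We let $Z$ be its generator.

Take $p\in P$, $o\in F$ and $U,V\in\HH_p$. Up to a constant factor, O'Neill's tensor $A_UV$ at the point $p(o)\in M$ is the value at $o$ of the Killing field $\Omega(U,V)\in\gg$. By O'Neill's formula, fatness says that for $U\neq0$ the map $V\mapsto A_UV$ is onto $T_oF$. So $G$ acts transitively and $T_oF=\gg/\hh$. Surjectivity then means that no non-zero $y\in\hh^{\perp}$ satisfies $\Omega_y(U,\cdot)=0$.
\end{proof}

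From now on the Standing Assumptions are in force.

\subsection*{The Hamiltonians of the symmetry}

Consider the equivariant map and the functions
\[
\mu:=\theta(Z):P\longrightarrow\gg,\qquad f_y:=\la\mu,y\ra,\quad y\in\gg.
\]
If $y$ is fat, then $\dd\la\theta,y\ra$ descends to a symplectic form on $P/G_y$, where $G_y$ is the stabilizer of $y$. This is the minimal coupling form of Sternberg and Weinstein \cite{Sternberg,Weinstein}, and $f_y$ descends to a Hamiltonian for the flow of $Z$. We keep these functions on $P$, where they depend linearly on $y$.

Cartan's formula gives $\dd\mu=-\iota_Z\dd\theta$, that is,
\begin{equation}\label{eq:dmu}
\dd\mu(U)=-\Omega(Z,U)+[\mu,\theta(U)],\qquad U\in TP.
\end{equation}
Hence, for $U\in\HH$ and $v\in\gg$,
\begin{equation}\label{eq:df}
\dd f_y(U)=-\Omega_y(Z,U),\qquad\qquad \dd f_y(v^{\sharp})=\la v,[y,\mu]\ra.
\end{equation}
These formulas have the following consequence.

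\begin{lemma}\label{lem:critical}
Let $p\in P$ lie over $b\in B$. If $\overline{Z}_b=0$ and $[y,\mu(p)]=0$, then $p$ is a critical point of $f_y$. If $y$ is fat, the converse holds as well, and in particular $f_y$ is not constant.
\end{lemma}

\section{Two constraints on the set of fat vectors}

\subsection*{Abelian planes}

On a complex symplectic manifold, a vector field which is Hamiltonian for both the real and the imaginary part of the form has pluriharmonic Hamiltonians. We show that a similar equation holds for any two commuting vectors which span a plane of fat vectors. It comes from the following fact.

\begin{lemma}\label{lem:linear}
If a real square matrix $N$ has no real eigenvalues, then there is a skew-symmetric matrix $K$ such that the symmetric part of $KN^{T}$ is positive definite.
\end{lemma}
\begin{proof}
Otherwise, these symmetric parts form a linear space disjoint from the open convex cone of positive definite matrices. By separation, there is a non-zero positive semi-definite matrix $R$ with $\mathrm{tr}(RKN^T)=0$ for all skew-symmetric $K$. Then $N^TR$ is symmetric, so $N^TR=RN$. Thus $N$ preserves $\ker R$, and on the non-zero quotient by $\ker R$ it is self-adjoint for the inner product defined by $R$. So $N$ has a real eigenvalue, a contradiction.
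\end{proof}

We will use Bony's maximum principle \cite{Bony} in the following form. Let $Y_0,\ldots,Y_n$ be smooth vector fields, and let $f$ be a smooth function with
\begin{equation}\label{eq:bony}
Y_1^2f+\cdots+Y_n^2f+Y_0f=0.
\end{equation}
If $f$ attains its maximum at a point, then it is constant on the integral curves of $Y_1,\ldots,Y_n$ through that point.

\begin{proposition}\label{prop:plane}
There is no two-dimensional abelian subalgebra of $\gg$ all of whose non-zero vectors are fat.
\end{proposition}
\begin{proof}
Assume that $\mathfrak{a}$ is one. After conjugation, $\mathfrak{a}\subset\ft$. Choose a basis $y,y'$ of $\mathfrak{a}$ such that every root which vanishes on $y$ vanishes on $\mathfrak{a}$. Then $\ker\ad_y\subset\ker\ad_{y'}$, so $\ad_{y'}=C\circ\ad_y$ for some linear map $C:\gg\to\gg$.

Define an endomorphism $N$ of $TP$, preserving the horizontal and the vertical bundle, by
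\[
\Omega_{y'}(U,V)=\Omega_y(U,NV)\quad (U,V\in\HH),\qquad\qquad N(v^{\sharp})=(C^*v)^{\sharp}.
\]
Since $y'-\lambda y$ is fat for all $\lambda\in\R$, the restriction $N|_{\HH}$ has no real eigenvalues. By \eqref{eq:df},
\[
\dd f_{y'}=\dd f_y\circ N.
\]
The left-hand side is closed. So, for a local frame $U_1,\ldots,U_n$ of $\HH$,
\begin{equation}\label{eq:closed}
U_i(NU_j)f_y-U_j(NU_i)f_y=(N[U_i,U_j])f_y.
\end{equation}

Write $NU_j=\sum_kN_{kj}U_k$, and fix a point $p$ in the domain of the frame. By Lemma \ref{lem:linear}, there is a constant skew-symmetric matrix $K$ such that the symmetric part $S$ of the matrix $\big(\sum_jK_{ij}N_{kj}\big)_{i,k}$ is positive definite at $p$, hence near $p$. Multiply \eqref{eq:closed} by $\frac12K_{ij}$ and sum over $i$ and $j$. As commutators of vector fields have order one, we obtain
\[
\sum_{i,k}S_{ik}U_iU_kf_y+Yf_y=0
\]
for some smooth vector field $Y$. Thus, near $p$, the function $f_y$ satisfies an equation \eqref{eq:bony} in which the fields $Y_l:=\sum_i(S^{1/2})_{li}U_i$, $1\leq l\leq n$, form a frame of $\HH$.

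Let $E\subset P$ be the set where $f_y$ attains its maximum. For $p\in E$, the maximum principle shows that $E$ contains all points reached from $p$ by following $Y_1,\ldots,Y_n$ in turn for short times. By the inverse function theorem, these points project onto a neighbourhood of the image of $p$. So the image of $E$ in $B$ is open. It is also compact and non-empty, and therefore it equals $B$. By Lemma \ref{lem:critical}, $\overline{Z}=0$, a contradiction.
\end{proof}

\subsection*{The Hessians at a zero}

Let $p\in P$ lie over a zero $b$ of $\overline{Z}$, and put $\xi:=\mu(p)$. We identify $\HH_p$ with $T_bB$, and denote the linearization of $\overline{Z}$ at $b$ by
\[
L:\HH_p\longrightarrow\HH_p.
\]

\begin{lemma}\label{lem:hessian}
\begin{enumerate}[a)]
\item If $[y,\xi]=0$, then the restriction to $\HH_p$ of the Hessian of $f_y$ at the critical point $p$ is
\[
Q_y(U,V)=-\Omega_y(LU,V).
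\]
If $y$ is also fat, the kernel of $Q_y$ is $\ker L$.
\item If $[\xi,\gg]$ contains a fat vector, then $L\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $U$ and $V$ to horizontal lifts of vector fields on $B$. By \eqref{eq:dmu}, $V\mu=-\Omega(Z,V)$, and this expression involves only the horizontal part of $Z$, which vanishes at $p$. Therefore
\begin{equation}\label{eq:second}
(UV\mu)(p)=-\Omega(LU,V).
\end{equation}
Pairing with $y$ proves a).

Since $\theta([U,V])=-\Omega(U,V)$, formula \eqref{eq:dmu} also gives
\[
([U,V]\mu)(p)=-[\xi,\Omega(U,V)].
\]
If $L=0$, the left-hand side vanishes by \eqref{eq:second}. Then $\Omega_p$ takes values in $\ker\ad_{\xi}=[\xi,\gg]^{\perp}$, and so $\Omega_w$ vanishes at $p$ for all $w\in[\xi,\gg]$. This proves b).
\end{proof}

\begin{proposition}\label{prop:path}
Let $y\in\ft$ be a non-zero multiple of a root. Then there is no path of fat vectors in $\ft$ from $y$ to $-y$.
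\end{proposition}
\begin{proof}
Assume that $y_s$, $s\in[0,1]$, is such a path, and let $p$ be a minimum point of $f_y$. By Lemma \ref{lem:critical}, $p$ lies over a zero of $\overline{Z}$, and $\xi=\mu(p)$ belongs to the Lie algebra of $G_y$. This algebra has $\ft$ as a maximal abelian subalgebra, and $f_y$ is $G_y$-invariant. So, replacing $p$ by $pg$ for a suitable $g\in G_y$, we may assume that $\xi\in\ft$.

We claim that $L\neq0$. Since $y\in[\gg,\gg]$, the average of $f_y$ over each $G$-orbit is zero. As $f_y$ is not constant, its minimum $\la\xi,y\ra$ is negative. So the root $\gamma$ proportional to $y$ does not vanish on $\xi$, and the real two-dimensional root space $\gg_{\gamma}$ lies in $[\xi,\gg]$. In the subalgebra $\R y\oplus\gg_{\gamma}\simeq\su(2)$, the vector $y$ is conjugate to an element of $\gg_{\gamma}$. That element is fat, and the claim follows from Lemma \ref{lem:hessian} b).

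All the vectors $y_s$ commute with $\xi$. By Lemma \ref{lem:hessian} a), the $Q_{y_s}$ induce a continuous path of non-degenerate symmetric forms on the non-zero space $\HH_p/\ker L$. The first one is positive definite, because $p$ is a minimum. Hence so is the last one. But $Q_{y_1}=Q_{-y}=-Q_{y_0}$, a contradiction.
\end{proof}

Paths will be produced by reflecting in the walls of $\ft_+$. We say that a linear subspace $\mm\subset\gg$ \emph{meets the wall} of a simple root $\alpha$ if some non-zero element of $\mm$ is conjugate to an element of $\ft_+\cap\ker\alpha$.

\begin{corollary}\label{cor:walls}
Let $\mm\subset\gg$ be a subspace of dimension at least two, all of whose non-zero vectors are fat. If $\mm$ contains a conjugate of a root, then $\mm$ does not meet all the walls.
\end{corollary}
\begin{proof}
The map $\gg\to\ft_+$ which sends a vector to its unique conjugate in $\ft_+$ is continuous. So the image $\Delta$ of $\mm\setminus\{0\}$ is path connected. If $\mm$ meets all the walls, then $s\Delta\cap\Delta\neq\emptyset$ for every simple reflection $s$. These reflections generate the Weyl group $W$, and therefore
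\[
W\Delta=\ft\cap\Ad_G(\mm\setminus\{0\})
\]
is path connected. This set consists of fat vectors, is invariant under $y\mapsto-y$, and contains a root. This contradicts Proposition \ref{prop:path}.
\end{proof}

\section{The classification theorem}

The normal homogeneous spaces of positive curvature were classified by Berger \cite{Berger}, with an addition by Wilking \cite{Wilking}. The groups which act transitively on them are listed in \cite{WilkingZiller}. We need the following consequence of these results.

\begin{theorem}[\cite{Berger,Wilking,WilkingZiller}]\label{thm:berger}
Let a compact connected Lie group $G$ act effectively on $G/H$, where $\dim G/H\geq2$, and assume that a normal homogeneous metric on $G/H$ has positive sectional curvature. Then $\gg$ is a sum of ideals $\gg'\oplus\cc$, where $\gg'$ is simple, $\cc$ is $0$, $\fu(1)$ or $\fsp(1)$, and $\gg'+\hh=\gg$. Moreover, with $\hh':=\gg'\cap\hh$, the pair $(\gg',\hh')$ is one of the following:
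\begin{enumerate}[(1)]
\item a symmetric pair of rank one, $(\gg_2,\su(3))$, or $(\spin(7),\gg_2)$;
\item $(\fsp(1),0)$;
\item $(\su(n),\su(n-1))$, with $n\geq3$;
\item $(\fsp(n),\fsp(n-1))$ or $(\fsp(n),\fu(1)\oplus\fsp(n-1))$, with $n\geq2$;
\item $(\so(9),\spin(7))$, where $\spin(7)\subset\so(8)$ is the spin representation;
\item $(\su(3),\fu(1))$, where $\fu(1)$ is a line of diagonal matrices;
\item $(\so(5),\so(3))$, where $\so(3)$ acts irreducibly on $\R^5$;
\item $(\su(5),\fsp(2)\oplus\fu(1))$, where $\fsp(2)\subset\su(4)$ and $\fu(1)$ centralizes $\su(4)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:cases}
In the cases (3)--(8), the space $\mm=\hh^{\perp}$ contains a conjugate of a root and meets all the walls.
\end{lemma}
\begin{proof}
We first reduce to $\gg'$. Let $\pr:\gg\to\gg'$ be the projection, which is orthogonal, and let $\mm'$ be the orthogonal complement of $\hh'$ in $\gg'$. Then $\pr(\mm)\subset\mm'$ and $\mm\cap\cc=(\hh+\gg')^{\perp}=0$. Comparing dimensions, we see that $\pr:\mm\to\mm'$ is an isomorphism. So $\mm$ meets the wall of a simple root of $\gg'$ whenever $\mm'$ does. If $\cc=\fsp(1)$, there is one more wall, and $\mm$ meets it because $\dim\mm>3$ implies $\mm\cap\gg'\neq0$. Finally, $\pr(\hh)$ normalizes $\hh'$, so any element of $\gg'$ orthogonal to the normalizer of $\hh'$ in $\gg'$ lies in $\mm$.

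It therefore suffices to find in each case a non-zero $x\in\gg'$ which is orthogonal to this normalizer and conjugate to a multiple of a root, and to show that $\mm'$ meets all the walls of $\gg'$. We use the standard coordinates on the Cartan subalgebras of the classical Lie algebras, and write $\sim$ for conjugacy. The simple roots are $\alpha_i=e_i-e_{i+1}$, followed by $\alpha_n=2e_n$ for $\fsp(n)$ and by $\alpha_n=e_n$ for $\so(2n+1)$. The matrix units are denoted by $E_{ij}$.

\smallskip
\noindent\emph{Case (3).} The normalizer is $\mathfrak{s}(\fu(1)\oplus\fu(n-1))$, and we take $x=E_{12}-E_{21}$. The space $\mm'$ contains $\pm i\,\diag(n-1,-1,\ldots,-1)$. The conjugates of these two elements in the chamber are
\[
(n-1,-1,\ldots,-1)\qquad\text{and}\qquad(1,\ldots,1,1-n).
\]
The first is annihilated by $\alpha_2,\ldots,\alpha_{n-1}$, and the second by $\alpha_1$, since $n\geq3$.

\smallskip
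\noindent\emph{Case (4).} The normalizer lies in $\fsp(1)\oplus\fsp(n-1)$, and $\fu(1)$ is spanned by $iE_{11}$. The space $\mm'$ contains
\[
x=E_{12}-E_{21}\sim(1,1,0,\ldots,0)\qquad\text{and}\qquad jE_{11}\sim(1,0,\ldots,0).
\]
The first is annihilated by $\alpha_1$, and the second by $\alpha_2,\ldots,\alpha_n$.

\smallskip
\noindent\emph{Case (5).} The normalizer lies in $\so(8)$. We take $x=E_{19}-E_{91}\sim(1,0,0,0)$, which is annihilated by $\alpha_2,\alpha_3,\alpha_4$. The orthogonal complement of $\spin(7)$ in $\so(8)$ consists of the Clifford multiplications by vectors in $\R^7$. A unit vector gives a complex structure on $\R^8$, which in $\so(9)$ is conjugate to $(1,1,1,1)$. This is annihilated by $\alpha_1$.

\smallskip
\noindent\emph{Case (6).} The normalizer is the centralizer of $\hh'$. We take $x=E_{ij}-E_{ji}$, where the $i$-th and $j$-th diagonal entries of a generator of $\hh'$ differ. If $C$ is the matrix of a cyclic permutation of order three, then the matrices $zC-\overline{z}C^{-1}$, $z\in\mathbb{C}$, form a Cartan subalgebra of $\su(3)$. They have zero diagonal, so they lie in $\mm'$. Hence $\mm'$ meets both walls.

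\smallskip
\noindent\emph{Case (7).} Here $\mm'$ is irreducible of dimension seven, so the normalizer is $\hh'$. We view $\R^5$ as the space of traceless symmetric $3\times3$ matrices. Let $\Gamma\subset SO(3)$ be the rotation group of a tetrahedron or the dihedral group of order six. Neither fixes a non-zero vector in $\so(3)\simeq\R^3$, so every $\Gamma$-invariant element of $\so(5)$ lies in $\mm'$.

The tetrahedral group, in its standard position, acts on the plane of diagonal matrices by rotations. So the infinitesimal rotation $x\sim(1,0)$ of this plane is invariant, and it is annihilated by $\alpha_2$. Under the dihedral group, $\R^5=\R\oplus V\oplus V$, where $V$ is its two-dimensional irreducible representation. The map $(t,u,v)\mapsto(0,-v,u)$ is invariant and conjugate to $(1,1)$, which is annihilated by $\alpha_1$.

\smallskip
\noindent\emph{Case (8).} The normalizer lies in $\mathfrak{s}(\fu(4)\oplus\fu(1))$. We take $x=E_{15}-E_{51}\sim(1,0,0,0,-1)$, which is annihilated by $\alpha_2$ and $\alpha_3$. A Cartan subalgebra of $\hh'$ consists of the matrices
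\[
i\,\diag(a,b,-a,-b,0)+ic\,\diag(1,1,1,1,-4).
\]
The element $i\,\diag(1,-1,1,-1,0)$ commutes with this subalgebra and is orthogonal to it, so it is orthogonal to $\hh'$. It is conjugate to $(1,1,0,-1,-1)$, which is annihilated by $\alpha_1$ and $\alpha_4$.
\end{proof}

We can now prove the result announced in the Introduction.

\begin{MT}
The fibre of a fat bundle \eqref{eq:bundle} with a symmetry is isometric to a compact symmetric space of rank one, or is a three-dimensional homogeneous space covered by $S^3$.
\end{MT}
\begin{proof}
We may assume that $\dim F\geq2$. Take the data given by Lemma \ref{lem:principal}, so that $F=G/H$ and the non-zero vectors in $\mm$ are fat. By Proposition \ref{prop:plane}, no two linearly independent vectors in $\mm$ commute. For orthonormal $u,v\in\mm$, the sectional curvature of the normal homogeneous metric is
\[
\tfrac14\big|[u,v]_{\mm}\big|^2+\big|[u,v]_{\hh}\big|^2,
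\]
which is therefore positive. So Theorem \ref{thm:berger} applies. Lemma \ref{lem:cases} and Corollary \ref{cor:walls} exclude the cases (3)--(8).

In case (2), $S^3$ acts transitively on $F$ with finite stabilizers. In case (1), the isotropy group is transitive on the tangent directions. Since $G$ preserves the given metric of $F$, this metric is two-point homogeneous, and so $F$ is a compact symmetric space of rank one \cite{Wang}.
\end{proof}

\section{Principal bundles}

A principal connection is called fat if all non-zero vectors in $\gg$ are fat. This case does not need Theorem \ref{thm:berger}.

\begin{proof}[Proof of Corollary \ref{cor:principal}]
The bundles $S^3\to S^2$, $S^7\to S^4$ and $\mathbb{RP}^7\to S^4$ are fat and homogeneous. Their structure groups $S^1$, $S^3$ and $SO(3)$ are all the compact connected groups of rank one.

Let $G$ have rank at least two, and let $Z$ be an invariant vector field which preserves a fat connection. Any plane in $\ft$ is abelian and its non-zero vectors are fat, so Proposition \ref{prop:plane} shows that $Z$ is vertical. By \eqref{eq:dmu}, $\dd\mu$ then vanishes on $\HH$, and so also on brackets of horizontal fields. By fatness, these span $TP$ together with $\HH$. Hence $\mu$ is constant, and by equivariance its value is central.
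\end{proof}

The next two examples show that neither the symmetry nor the compactness of the base can be dropped.

\begin{example}\label{ex:tori}
For every $k$, there are anticommuting skew-symmetric integer matrices $J_1,\ldots,J_k$, of some size $N$, with $J_i^2=-1$. They define constant integral two-forms on $T^N$, and every non-trivial linear combination of these is non-degenerate. The principal $T^k$-bundle with these curvature forms is fat. Its total space is a compact quotient of a group of Heisenberg type \cite{Kaplan}.
\end{example}

\begin{example}
Let $n\geq1$, and let $\widetilde{P}$ be the set of pairs $(u,v)$ of a column and a row in $\mathbb{H}^{n+1}$ with $vu=1$. The group $\mathbb{H}^*$ acts freely and properly by $(u,v)q=(uq,q^{-1}v)$, and $\theta=v\,\dd u$ is a connection. On
\[
\HH=\{(\dot u,\dot v)\ |\ v\dot u=0,\ \dot vu=0\}
\]
we have $\Omega_y=\mathrm{Re}(\overline{y}\,\dd v\wedge\dd u)$, which is non-degenerate for all $y\neq0$. Dividing by the powers of $2\in\mathbb{H}^*$, we get a fat principal $S^1\times S^3$-bundle over a non-compact base. The group $SL(n+1,\mathbb{H})$ acts transitively on it and preserves the connection.
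\end{example}

\section{The space of vertical geodesics}

Under the hypotheses of Theorem \ref{thm:fano}, the Main Theorem shows that $F$ is a symmetric space of rank one, and $\gg=\hh\oplus\mm$ is its Cartan decomposition. Fix a unit vector $y\in\mm$. Its adjoint orbit $\OO$ contains the unit sphere of $\mm$, and is the manifold of oriented geodesics of $F$. With $\widehat{P}$ as in the proof of Lemma \ref{lem:principal}, the oriented geodesics of the fibres of $M$ form the manifold
\[
X:=\widehat{P}\times_{\mathrm{Isom}(F)}\OO.
\]
Since $y$ is fat, the coupling form $\omega$ on $X$ is symplectic. Reversing geodesics defines an involution $\sigma$ of $X$. It covers the identity of $B$, acts as $-\mathrm{id}$ on $\OO$, and satisfies $\sigma^*\omega=-\omega$.

\begin{lemma}\label{lem:anti}
The $(-1)$-eigenspace of $\sigma^*$ on $H^2(X;\R)$ is spanned by $[\omega]$.
\end{lemma}
\begin{proof}
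As $\OO$ is simply connected, a class in $H^2(X;\R)$ which vanishes on $\OO$ comes from $B$, and so it is $\sigma$-invariant. It therefore suffices to show that the $(-1)$-eigenspace in $H^2(\OO;\R)$ is a line.

The space $H^2(\OO;\R)$ is identified with the centre of the centralizer $\R y\oplus\hh_y$ of $y$. For spheres and real projective spaces of dimension $n\neq3$, for $\mathbb{HP}^n$, and for the Cayley plane, $\hh_y$ is respectively
\[
\so(n-1),\qquad\fsp(1)\oplus\fsp(n-1),\qquad\spin(7).
\]
These have trivial centre, so $H^2(\OO;\R)$ is a line. For $\mathbb{CP}^n$, the geodesic symmetry $s$ at the base point lies in $G$, and $\sigma$ acts on $\OO=G/G_y$ as right multiplication by $s$. The induced map on $H^2(\OO;\R)$ is $\Ad_s$, which is $-1$ on $\R y$ and $+1$ on $\hh_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Since $\sigma$ is anti-symplectic, $\sigma^*c_1(X)=-c_1(X)$. By Lemma \ref{lem:anti}, $c_1(X)=\kappa[\omega]$ in $H^2(X;\R)$ for some $\kappa\in\R$.

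The closure of the flow of the Killing field is a torus of automorphisms of the bundle, and it contains a circle which acts non-trivially on $B$. This circle acts on $X$ with a non-constant Hamiltonian, namely the corresponding function $f_y$. Rotating a path from a minimum to a maximum of the Hamiltonian sweeps out a sphere. For one of its orientations, its area is a positive multiple of $\max f_y-\min f_y$, and its Chern number is the sum of the absolute values of the isotropy weights at the two endpoints (see \cite[Section 2]{McDuffTolman}). Both numbers are positive, and so $\kappa>0$.
\end{proof}

\end{document}
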